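# A short proof that nonnegatively curved Kähler surfaces simply connected at infinity are contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Wu proved that a complete noncompact Kähler surface with nonnegative Ricci curvature and nonnegative quadratic orthogonal bisectional curvature is contractible and has one end, provided it is simply connected at infinity. We deduce the whole theorem from one Bochner lemma for 2-forms, without the Cheeger–Gromoll splitting theorem or Sormani's loops-to-infinity theorem. The Ricci hypothesis is needed only to ensure that the ends have infinite volume.

## 1. Introduction

Manifolds are connected and without boundary, and differential forms are real.

A noncompact manifold $X$ is *simply connected at infinity* if every compact $K\subset X$ lies in a compact $L$ such that every loop in $X\setminus L$ is null-homotopic in $X\setminus K$. The *ends of $X$ relative to $K$* are the components of $X\setminus K$ that are not relatively compact. Their union has compact complement. We say that $X$ *has one end* if there is exactly one such component for every sufficiently large $K$.

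On a Kähler surface, nonnegative quadratic orthogonal bisectional curvature, written $\mathrm{NQOBC}\ge0$, means that $R_{1\bar12\bar2}\ge0$ in every unitary frame.

**Theorem.** *Let $X$ be a complete noncompact Kähler surface with $\mathrm{NQOBC}\ge0$ that is simply connected at infinity. Assume that $\mathrm{Ric}\ge0$ or, more generally, that every end of $X$ has infinite volume. Then $X$ is contractible and has one end.*

### Previous results

The case $\mathrm{Ric}\ge0$ is the main theorem of Wu [W, Theorem 1.1]. That proof, the only one I know of, has two separate geometric parts.

1. Simple connectivity and one-endedness come from Sormani's theorem on loops to infinity and split double covers [S], the Cheeger–Gromoll splitting theorem [CG], and an analysis of the ends of finite covers.
2. The vanishing of $H_2$ comes from a vanishing theorem for $L^2$ harmonic 2-forms. This extends a result of Datar, Pingali and Seshadri [DPS1, Proposition 6.1] for nonnegative bisectional curvature.

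Under the stronger assumption of positive bisectional curvature, [DPS2] proves that $\pi_1$ is finite with no hypothesis at infinity. That paper also reports announced proofs of Yau's uniformization conjecture. These statements do not cover the curvature conditions considered here.

### What is new

We show that the first part of Wu's proof can be dropped. The Bochner argument of the second part works just as easily for closed 2-forms that are *locally constant multiples of the Kähler form $\omega$ near infinity*, although such forms need not lie in $L^2$. If $X$ had two ends or a nontrivial fundamental group, its universal cover would carry a closed form equal to $0$ on one end and to $\omega$ on another. The Bochner argument rules this out.

Thus one lemma controls the ends, $\pi_1$ and $H_2$. Since no splitting theorem is used, $\mathrm{Ric}\ge0$ can be weakened to the volume condition in the Theorem. Section 5 shows that this weakening is strict.

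The cutoff technique and the final use of duality and the Hurewicz theorem are standard, and they also appear in [W]. The study of ends of Kähler manifolds by $L^2$ methods goes back to Gromov [G], Li [L] and Arapura–Bressler–Ramachandran [ABR], who use pluriharmonic functions. For the role of infinite-volume ends in $L^2$ cohomology, see [C, §2].

The proof uses only textbook results: the Bishop–Gromov inequality, the Weitzenböck formula, smoothness of weakly harmonic forms, and basic algebraic topology [BT, H].

## 2. Two classical consequences of the curvature hypotheses

Each curvature hypothesis is used exactly once. We include both verifications.

### 2.1. If $\mathrm{Ric}\ge0$, every end has infinite volume

This is the usual proof of the Calabi–Yau volume bound. Let $U$ be an end relative to $K\subset B(o,a)$, and take $x\in U$ with $r=d(o,x)>a$. Then
$$
B(x,r-a)\subset U,\qquad B(o,a)\subset B(x,r+a)\setminus B(x,r-a).
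$$
By Bishop–Gromov, $t^{-4}\operatorname{vol}B(x,t)$ is nonincreasing in $t$. Hence
$$
\operatorname{vol}B(o,a)\le\Big[\Big(\frac{r+a}{r-a}\Big)^4-1\Big]\operatorname{vol}U .
$$
Letting $r\to\infty$ gives $\operatorname{vol}U=\infty$.

### 2.2. If $\mathrm{NQOBC}\ge0$, the Bochner inequality holds for 2-forms

On an oriented Riemannian 4-manifold, the Weitzenböck formula for 2-forms is
$$
d\delta+\delta d=\nabla^*\nabla+\mathcal R,\qquad \mathcal R=\tfrac s3-2W^\pm\ \text{ on }\Lambda^\pm .
$$
Here $s$ is the scalar curvature, and $W^\pm$ are the two halves of the Weyl tensor, both trace-free; see [FU, Appendix C]. In terms of the curvature operator $R$, whose diagonal blocks are $W^\pm+\frac{s}{12}$, this reads
$$
\langle\mathcal R\varphi,\varphi\rangle=\tfrac s2|\varphi|^2-2\langle R\varphi,\varphi\rangle\qquad(\varphi\in\Lambda^\pm).\tag{1}
$$

On a Kähler surface, $\omega$ is self-dual and parallel, so $\mathcal R\omega=0$. The bundle $\Lambda^-$ consists of the trace-free real $(1,1)$-forms. So each of its elements is a multiple of $a-b$, where $a=e^1\wedge e^2$ and $b=e^3\wedge e^4$ in some orthonormal frame with $e_2=Je_1$ and $e_4=Je_3$. Subtracting (1) for $\omega=a+b$ from (1) for $a-b$ gives
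$$
\langle\mathcal R(a-b),a-b\rangle=8\langle Ra,b\rangle\ge0,
$$
because $\langle Ra,b\rangle$ is the bisectional curvature of two orthogonal complex lines. Thus $\mathcal R\ge0$ on $\Lambda^-$, and taking the trace gives $s\ge0$.

The orthogonal complement of $\omega$ in $\Lambda^+$ consists of forms of type $(2,0)+(0,2)$. The Kähler curvature operator annihilates these, so $\mathcal R=s/2$ there by (1). Hence $\mathcal R\ge0$ on all 2-forms.

It follows that every smooth 2-form $\varphi$ that is **parallel outside a compact set** satisfies
$$
\int|\nabla\varphi|^2\le\int\big(|d\varphi|^2+|\delta\varphi|^2\big).\tag{2}
$$
To see this, pair the Weitzenböck formula with $\varphi$ and integrate by parts. There are no boundary terms, since $\nabla\varphi$, $d\varphi$ and $\delta\varphi$ have compact support.

## 3. The lemma

**Lemma.** *Let $(Y,\omega)$ be a complete Kähler surface with $\mathrm{NQOBC}\ge0$. Let $\alpha$ be a smooth closed 2-form that is a locally constant multiple of $\omega$ outside a compact set $K$. If $\alpha$ vanishes on a set of infinite volume, then $\alpha$ is square-integrable and exact.*

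*Proof.* Let $E$ be the $L^2$-closure of $\{d\gamma:\gamma\in\Omega^1_c(Y)\}$. Since $*\omega=\omega$, the form $\sigma=\alpha-*\alpha$ has compact support. Let $\tau$ be its orthogonal projection onto $E$, and put
$$
\beta=\alpha-\tau=*\alpha+(\sigma-\tau).
$$
The first expression shows that $\beta$ is weakly closed. The second shows that it is weakly coclosed, since $d\alpha=0$ and $\sigma-\tau\perp E$. By elliptic regularity $\beta$ is smooth, and hence so is $\tau$. Note that $d\tau=0$, and that $\delta\tau=\delta\alpha$ is supported in $K$.

By completeness there are $\chi_j\in C_c^\infty(Y)$ with $\chi_j=1$ on $B_j=B(o,j)$ and $|d\chi_j|\le1/j$. Take $j$ so large that $K\subset B_j$. The form $\varphi_j=\alpha-\chi_j\tau$ is parallel outside a compact set and equals $\beta$ on $B_j$. It satisfies
$$
d\varphi_j=-d\chi_j\wedge\tau,\qquad \delta\varphi_j=\iota_{\nabla\chi_j}\tau .
$$
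So (2) gives
$$
\int_{B_j}|\nabla\beta|^2\le\int_Y|d\chi_j|^2|\tau|^2\le j^{-2}\|\tau\|_{L^2}^2\longrightarrow0 .
$$
Thus $\beta$ is parallel, and $|\beta|$ is constant. On the set $\{\alpha=0\}$, which has infinite volume, $\beta=-\tau$ is square-integrable. Therefore $\beta=0$, that is, $\alpha=\tau\in E\subset L^2$.

Finally, let $\zeta$ be a closed compactly supported 2-form. By Stokes' theorem $\int d\gamma\wedge\zeta=0$ for all $\gamma\in\Omega_c^1(Y)$, and passing to the $L^2$ limit gives $\int\alpha\wedge\zeta=0$. By Poincaré duality, $H^2(Y;\mathbb R)\cong H^2_c(Y;\mathbb R)^*$, so $\alpha$ is exact. ∎

## 4. Proof of the Theorem

By §2.1, every end of $X$ has infinite volume under either hypothesis.

### Step 1. $X$ is simply connected and has one end

Let $p:Y\to X$ be the universal cover, with the lifted complete Kähler metric. Let $K\subset X$ be any compact set so large that all loops in $X\setminus K$ are null-homotopic in $X$. The preimage of each end relative to $K$ is then a disjoint union of $|\pi_1(X)|$ isometric copies of that end, which we call *sheets*. Every sheet has infinite volume. It suffices to show that there is only one sheet altogether.

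Suppose that $V_0$ and $V_1$ are distinct sheets. Choose $h\in C^\infty(X)$ equal to $0$ near $K$ and to $1$ outside a compact set. Define
$$
f=h\circ p\ \text{ on }V_1,\qquad f=0\ \text{ on }Y\setminus V_1 .
$$
This function is smooth because $\partial V_1\subset p^{-1}(K)$. Its differential has compact support, since it vanishes off the copy in $V_1$ of the compact set $p(V_1)\cap\operatorname{supp}dh$.

By Poincaré duality, $H^3_c(Y;\mathbb R)\cong H_1(Y;\mathbb R)=0$. So the closed compactly supported 3-form $df\wedge\omega$ equals $d\eta$ for some compactly supported 2-form $\eta$. The form
$$
\alpha=f\omega-\eta
$$
is closed, and outside a compact set it is a locally constant multiple of $\omega$. It vanishes on $V_0\setminus\operatorname{supp}\eta$, so it is square-integrable by the Lemma. But $\alpha=\omega$ on $V_1$ outside a set of finite volume, and $\operatorname{vol}V_1=\infty$. This is a contradiction.

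### Step 2. $X$ is contractible

Coefficients are in $\mathbb Z$ unless indicated. The direct limit of the cohomology sequences of the pairs $(X,X\setminus K)$, over compact $K$, gives an exact sequence
$$
\varinjlim_K\widetilde H^{q-1}(X\setminus K)\longrightarrow H^q_c(X)\xrightarrow{\ i_q\ }H^q(X).
$$
The left group vanishes for $q=1$ because $X$ has one end. It vanishes for $q=2$ because $X$ is simply connected at infinity and a class in $H^1$ is determined by its values on loops. So $i_1$ and $i_2$ are injective.

Both maps are also zero. For $i_1$, this is because $H^1(X)=0$. For $i_2$, the Lemma shows that every closed compactly supported 2-form on $X$ is exact. Hence the image of $i_2$ maps to zero in $H^2(X;\mathbb R)$. Since $H_1(X)=0$, the universal coefficient theorem shows that
$$
H^2(X)=\operatorname{Hom}(H_2(X),\mathbb Z)\longrightarrow\operatorname{Hom}(H_2(X),\mathbb R)=H^2(X;\mathbb R)
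$$
is injective. Thus $i_2=0$.

Poincaré duality now gives
$$
H_3(X)\cong H^1_c(X)=0,\qquad H_2(X)\cong H^2_c(X)=0 .
$$
Also $H_k(X)=0$ for $k\ge4$, as $X$ is a connected noncompact 4-manifold. So $X$ is simply connected and acyclic. By the Hurewicz and Whitehead theorems, it is contractible. ∎

## 5. The volume condition is strictly weaker than $\mathrm{Ric}\ge0$

This section is not needed for the proof. Ni and Zheng [NZ] constructed unitarily invariant metrics with nonnegative orthogonal bisectional curvature whose Ricci curvature is negative somewhere. Here is an explicit metric of that kind with infinite volume.

On $\mathbb C^2$ put $r=|z|^2$ and $\psi(x)=\frac12(1+e^{-x})$. Define a diffeomorphism $x=x(r)$ of $[0,\infty)$ by
$$
r=x\exp\int_0^x\frac{\tanh(t/2)}{t}\,dt,
$$
so that $r\,dx/dr=x\psi(x)$. Take the Kähler potential $P(r)$ with $rP'(r)=x$.

The radial length is proportional to $\int dx/\sqrt{x\psi}$, and the volume of $\{|z|^2\le r\}$ is proportional to $x^2$. So the metric is complete, and its one end has infinite volume.

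Take a unitary frame whose first vector is radial. Up to a common positive normalization, the curvature formulas of [WZ] give
$$
\begin{aligned}
A&=R_{1\bar11\bar1}=-(x\psi)''=(1-\tfrac x2)e^{-x},\\
B&=R_{1\bar12\bar2}=-\psi'=\tfrac12e^{-x},\\
C&=R_{2\bar22\bar2}=2(1-\psi)/x\ge(1+\tfrac x2)e^{-x}.
\end{aligned}
$$
The bisectional curvature of the orthogonal unit vectors $(u,v)$ and $(-\bar v,\bar u)$ is
$$
(A+C)|uv|^2+B(|u|^2-|v|^2)^2>0 .
$$
The radial Ricci curvature is $A+B=\frac12(3-x)e^{-x}$, which is negative for $x>3$.
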